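\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\db}{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
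\newtheorem{lemma}[subsection]{Lemma}

\title{On irreducible components of the wobbly divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{wobbly bundle, global nilpotent cone, nilpotent orbit, irreducible component}
\subjclass[2020]{14H60, 14D23, 17B08}

\begin{document}

\begin{abstract}
A bundle on a curve is wobbly if it carries a nonzero nilpotent Higgs field. We prove that every nonzero nilpotent orbit of a simple simply connected group is the generic type of an irreducible component of the wobbly divisor, on every curve of genus at least two. For vector bundles we determine the components of square-zero type in all ranks and degrees, and all the components in rank three.
\end{abstract}

\maketitle

We work over $\bbC$ and fix a smooth connected projective curve $C$ of genus $g\geq2$, with canonical bundle $K$. Tensor signs in front of line bundles are often omitted. A vector bundle $F$ is called acyclic if $H^0(F)=H^1(F)=0$, and $\Omega^{0,1}(F)$ is the space of smooth $(0,1)$-forms with values in $F$.

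\section*{Introduction and the main results}

Let $G$ be a connected reductive group. The cotangent vectors to the stack $\Bun_G$ at a bundle $E$ are the Higgs fields $\varphi\in H^0(\ad E\otimes K)$. The nilpotent ones form the global nilpotent cone $\Lambda$. A bundle is very stable if its only nilpotent Higgs field is zero, and wobbly otherwise. The locus $\calW$ of wobbly bundles is where the automorphic sheaves of the geometric Langlands correspondence can be singular, and the programme of Donagi and Pantev~\cite{DP} requires detailed knowledge of it.

According to Laumon~\cite{La}, Drinfeld announced that $\calW$ has pure codimension one. Pal and Pauly~\cite{PP} proved this in rank two, and Pal~\cite{Pal} treated coprime rank and degree. Recently F{\ae}rgeman and Kj{\ae}rsgaard~\cite{FK} proved it for $\Bun_G$. The next problem is to find the irreducible components of $\calW$. Each of them is the image of a unique component of $\Lambda$, and its general bundle has only one nonzero nilpotent Higgs field up to scalars~\eqref{conormal}. We call the nilpotent orbit of the generic value of this field the \emph{type} of the component. The difficulty is that many components of $\Lambda$ have images of higher codimension.

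The components of $\calW$ in rank two were listed in~\cite{PP}. In higher rank Pe\'on-Nieto~\cite{PN} showed that the bundles with a nonzero Higgs field of square zero form a divisor, and left open which components of $\Lambda$ give its components. One may also ask which other types occur. Our first result answers this question.

\begin{theorem}\label{main}
Let $G$ be simple and simply connected, and let $\bbO$ be a nonzero nilpotent orbit in its Lie algebra. Then $\calW$ has an irreducible component of type $\bbO$. It can be chosen so that the nilpotent Higgs field of its general bundle lies in $\bbO$ at every point of $C$.
\end{theorem}

Vector bundles of rank $n$ which are not stable form a locus of codimension at least $(n-1)(g-1)$. Hence we obtain the following.

\begin{corollary}
Let $n\geq3$ and let $\lambda\neq(1^n)$ be a partition of $n$. There is a divisor of stable wobbly bundles of rank $n$ with trivial determinant whose general member has nonzero nilpotent Higgs fields of Jordan type $\lambda$ only. In particular, a wobbly bundle need not have a nonzero Higgs field of square zero.
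\end{corollary}

The second result settles the problem left open in~\cite{PN}. Let $\Bun_{n,d}$ be the stack of vector bundles of rank $n$ and degree $d$. For $1\leq r\leq n/2$ let $Z(r,a)\subseteq\Bun_{n,d}$ be the closure of the locus of bundles $V$ with a Higgs field $\varphi$ such that $\varphi^2=0$ and the subsheaf $\varphi(V)K^{-1}$ of $V$ has rank $r$ and degree $a$. Put
\[
\nu=rd-na-rn(g-1).
\]

\begin{theorem}\label{square}
The locus $Z(r,a)$ is empty if $n=2r$ and $\nu<0$. In all other cases it is irreducible and
\[
\codim Z(r,a)=\max\{1,\ |\nu|-r^2(g-1)\}.
\]
Thus it is a component of $\calW$ exactly when $|\nu|\leq r^2(g-1)+1$.
\end{theorem}

The last inequality occurs in~\cite{PN} as a necessary condition. The new point is that it is sufficient.

Now let $n=3$. A nilpotent $\varphi$ with $\varphi^2\neq0$ defines line bundles $L_i=\ker\varphi^i/\ker\varphi^{i-1}$ and nonzero maps $\varphi_i:L_{i+1}\to L_iK$ for $i=1,2$. Let $\delta_i$ be the number of zeros of $\varphi_i$. The possible pairs are those with $\delta_1,\delta_2\geq0$ and $\delta_1-\delta_2\equiv d\pmod 3$. Denote by $Z_{\delta_1,\delta_2}$ the closure of the corresponding locus in $\Bun_{3,d}$, and put $h_i=\max\{1,\delta_i-g+1\}$.

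\begin{theorem}\label{three}
We have
\[
\codim Z_{\delta_1,\delta_2}=\max\{1,\ h_1+h_2+\delta_1+\delta_2-3g+3\}.
\]
The irreducible components of the wobbly divisor of $\Bun_{3,d}$ are, without repetitions, the loci $Z(1,a)$ with $|d-3a-3g+3|\leq g$ and the loci $Z_{\delta_1,\delta_2}$ with $h_1+h_2+\delta_1+\delta_2\leq3g-2$.
\end{theorem}

For example, in genus two there are three components if $3$ divides $d$, and four otherwise. Rank three is also the subject of a work cited in~\cite{PN}, which we have not been able to consult. In rank at least four we do not obtain the full list of components whose type is not of square zero.

Section~\ref{prelim} collects known facts and reduces Theorem~\ref{main} to a tangent space computation. Sections~\ref{lie} and~\ref{ranktwo} supply its two ingredients, one on centralizers and one on bundles of rank two. The computation is carried out in Section~\ref{proofmain}. The last two sections prove Theorems~\ref{square} and~\ref{three} and depend only on Section~\ref{prelim}. Our general references are~\cite{ACGH} for curves and~\cite{CM} for nilpotent orbits.

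\section{Preliminaries on bundles and the nilpotent cone}\label{prelim}

\subsection{}\label{conormal}
The cone $\Lambda$ is a closed conical Lagrangian substack of $T^*\Bun_G$ \cite{La,Fa,Gi}. In particular, a general bundle is very stable. Every irreducible component $\Lambda'$ of $\Lambda$ is the conormal variety of its image $Z$. So the fibre of $\Lambda'$ over a general point of $Z$ is a vector space of dimension $\codim Z$, consisting of nilpotent Higgs fields.

If $Z$ is a component of $\calW$, then $\Lambda'$ and the zero section are the only components of $\Lambda$ whose images contain $Z$. Hence, if $Z$ is a divisor, the nilpotent Higgs fields of its general bundle form a line.

\subsection{}\label{strata}
Let $G=\GL_n$. Fixing the ranks and degrees of all the sheaves $\ker\varphi^i$ defines a stratum of $\Lambda$. The nonempty strata are irreducible, and their closures are exactly the components of $\Lambda$ \cite{La,Bo}. By~\cite{FK}, $\calW$ has pure codimension one. We use this last fact only to see that the list in Theorem~\ref{three} is complete.

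\subsection{}\label{hirsch}
For coherent sheaves put $\chi(A,B)=\dim\Hom(A,B)-\dim\Ext^1(A,B)$. The stack of coherent sheaves with the rank and degree of $A$ is smooth and irreducible of dimension $-\chi(A,A)$. If the rank is positive, its general member is locally free. The stack of extensions $0\to A\to F\to B\to0$ is smooth over the stack of pairs $(A,B)$, with irreducible fibres of dimension $-\chi(B,A)$. By a theorem of Hirschowitz (see~\cite{RT}), a general pair of vector bundles with $\chi(A,B)\geq0$ has $\Ext^1(A,B)=0$.

\subsection{}\label{perturb}
We recall the usual Kuranishi reduction. Let $F$ be a holomorphic vector bundle. Choose metrics, and let $\Gamma$ be the Hodge operator for which $\xi-\db\Gamma\xi$ is the harmonic part of $\xi\in\Omega^{0,1}(F)$. For small $u\in\Omega^{0,1}(\End F)$ let $F_u$ be the bundle with Dolbeault operator $\db+u$.

A smooth section $a$ is holomorphic in $F_u$ if and only if $a+\Gamma ua\in H^0(F)$ and $[ua]=0$ in $H^1(F)$. Thus $\psi\mapsto(1+\Gamma u)^{-1}\psi$ identifies the kernel of
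\[
\Phi_u:H^0(F)\to H^1(F),\qquad
\Phi_u(\psi)=[u\psi]-[u\Gamma u\psi]+[u\Gamma u\Gamma u\psi]-\cdots,
\]
with $H^0(F_u)$.

\subsection{}\label{normal}
Let $G$ be simple, with Killing form $(-,-)$, and let $\varphi$ be a Higgs field on $E$ lying in $\bbO$ at every point. Then $\ad\varphi:\ad E\to\ad E\otimes K$ has constant rank. Denote its kernel by $\fz_\varphi$ and its image by $\calN$. The formula
\[
\omega([a,\varphi],[b,\varphi])=(\varphi,[a,b])
\]
defines a $K$-valued symplectic form on $\calN$, invariant under $\fz_\varphi$. In particular, $H^1(\calN)$ is dual to $H^0(\calN)$ and $\chi(\calN)=0$.

\begin{lemma}\label{criterion}
If $\bbO\neq0$ and $h^0(\calN)=1$ for some pair $(E,\varphi)$ as above, then Theorem~\ref{main} holds for $\bbO$.
\end{lemma}

\begin{proof}
Let $\Lambda_{\bbO}\subseteq\Lambda$ be the stack of all such pairs. Its deformation complex $\ad E\to\calN$ is quasi-isomorphic to $\fz_\varphi$. So $\Lambda_{\bbO}$ is smooth of dimension $-\chi(\fz_\varphi)=-\chi(\ad E)=\dim\Bun_G$. The closure of its connected component through $(E,\varphi)$ is therefore a component of $\Lambda$.

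The fibre of $\Lambda_{\bbO}$ over $E$ has tangent space $H^0(\calN)$ at $\varphi$. By semicontinuity the general fibre of our component has dimension at most one, and by scaling exactly one. Now apply~\eqref{conormal}.
\end{proof}

\section{Centralizers of nilpotent elements}\label{lie}

In this section $G$ is simple, with Lie algebra $\fg$, and $\bbO\neq0$. We write $S^m$ for the irreducible $\SL_2$-module of highest weight $m$.

\subsection{}\label{setup}
Let $G_c$ be a compact form of $G$ and $\tau$ the corresponding conjugation of $\fg$. Choose $\rho:\SL_2\to G$ with $\rho(\mathrm{SU}_2)\subseteq G_c$ such that the associated triple $(e,h,f)$ has $e\in\bbO$. Let $T$ be the complexification of a maximal torus of the centralizer of $\rho$ in $G_c$, and let $\fg=\bigoplus\fg_\lambda$ be the decomposition into $T$-weight spaces. Fix a set $X$ of representatives of the nonzero weights up to sign.

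Put $\fz_{j,\lambda}=\{x\in\fg_\lambda\mid[e,x]=0,\ [h,x]=jx\}$. As an $\SL_2\times T$-module,
\[
\fg=\bigoplus_{j\geq0,\,\lambda}S^j\otimes\fz_{j,\lambda}.
\]
We have $\fz_{0,0}=\operatorname{Lie}T$, so $e$ is distinguished in the Levi subalgebra $\fl=\fg_0$. Distinguished elements are even~\cite[Theorem~8.2.3]{CM}. Hence $\fz_{j,0}=0$ for odd $j$.

Let $w=\Ad\rho\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\sigma=w\tau$. This antilinear automorphism of $\fg$ fixes $e$ and $h$, and it maps $\fz_{j,\lambda}$ to $\fz_{j,-\lambda}$. Its square is $(-1)^j$ on $\fz_{j,\lambda}$, so it is a real structure on each $\fz_{j,0}$. The pairing $\langle x,y\rangle=-(x,w^{-1}y)$ of $\fz_{j,\lambda}$ with $\fz_{j,-\lambda}$ satisfies
\[
\langle x,\sigma x\rangle=-(x,\tau x)=:\|x\|^2>0\qquad(x\neq0),
\]
and it is symmetric if $\lambda=0$. By Schur's lemma, the Killing form pairs $S^j\otimes\fz_{j,\lambda}$ with $S^j\otimes\fz_{j,-\lambda}$ by the product of an invariant form on $S^j$ and $\langle-,-\rangle$.

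\begin{lemma}\label{frame}
The triple $(e,h,f)$ is a sum of pairwise commuting nonzero $\mathfrak{sl}_2$-triples $(e_k,h_k,f_k)$ in $\fl$, spanning subalgebras $\fs_k$, with the following property. For each $k$, the adjoint representation of $\fs_k$ occurs only once in the centralizer in $\fl$ of the other $\fs_l$.
\end{lemma}

The way of finding idempotents in the proof is borrowed from the theory of the Griess algebra~\cite{MN}.

\begin{proof}
Write $d\rho:\su_2\to\fl^\tau$ as a sum of as many pairwise commuting nonzero homomorphisms $\rho_k:\su_2\to\fl^\tau$ as possible. Fix $k$, and let $\mathfrak c$ be the centralizer in $\fl^\tau$ of the other $\rho_l$. Let $A$ be the real vector space of linear maps $\su_2\to\mathfrak c$ which are equivariant with respect to $\rho_k$. We must show that $\dim A=1$.

Since the bracket $\bigwedge^2\su_2\to\su_2$ is bijective, the formula
\[
(a\circ b)([x,y])=\tfrac12\bigl([ax,by]+[bx,ay]\bigr)
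\]
defines a commutative product on $A$. Its unit is $\rho_k$ and its idempotents are the homomorphisms. Give $A$ the Euclidean product $a\cdot b=-\sum_i(ax_i,bx_i)$, where $(x_i)$ is an orthonormal basis of $\su_2$. The invariant trilinear form $([ax,by],cz)$ on $\su_2$ is a multiple of the determinant, with a coefficient symmetric in $a,b,c$. Therefore $(a\circ b)\cdot c$ is symmetric.

Suppose that $\dim A>1$. Let $v$ maximize $(v\circ v)\cdot v$ on the unit sphere of $\rho_k^\perp$. Then $v\circ v=\alpha v+\beta\rho_k$, and $\beta>0$ because $(v\circ v)\cdot\rho_k=v\cdot v$. So $v$ and $\rho_k$ span an algebra isomorphic to $\mathbb R\times\mathbb R$. It contains nonzero idempotents $a,b$ with $a+b=\rho_k$. These homomorphisms commute, as
\[
[ax,by]=[ax,\rho_ky]-[ax,ay]=a[x,y]-a[x,y]=0.
\]
This contradicts maximality.
\end{proof}

Put $n(j,0)=j$, and $n(j,\lambda)=j+1$ for $\lambda\neq0$. These numbers are small enough for the following proposition to be applied already in genus two.

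\begin{proposition}\label{elements}
There are elements $x_{j,\lambda,i}\in\fz_{j,\lambda}$, for $\lambda\in X\cup\{0\}$ and $1\leq i\leq n(j,\lambda)$, whose common centralizer in $\fz_{2,0}$ is $\bbC e$. Those with $\lambda=0$ can be chosen fixed by $\sigma$.
\end{proposition}

\begin{proof}
The common centralizer always contains $e$, so the first condition is Zariski open. Real points are Zariski dense, and we may therefore ignore the second condition.

Decompose each $\fg_\lambda$ into irreducible modules $Y=\bigotimes_kS^{a_k}$ over $\fs=\bigoplus\fs_k$. For nontrivial $Y$ put $\supp Y=\{k\mid a_k>0\}$ and $j(Y)=\sum a_k-2$, and let $v_Y$ be a highest weight vector. Given numbers $c_k$, $k\in\supp Y$, with sum zero, the element $x=\sum(c_k/a_k)[f_k,v_Y]$ satisfies
\[
\Bigl[\sum t_ke_k,\,x\Bigr]=\Bigl(\sum c_kt_k\Bigr)v_Y .
\]
In particular $x\in\fz_{j(Y),\lambda}$. We thus obtain $p(Y)=|\supp Y|-1$ elements $x_{Y,i}\in Y\cap\fz_{j(Y),\lambda}$ such that $\sum t_ke_k$ commutes with all of them only if $t_k$ is constant on $\supp Y$. Clearly $p(Y)\leq j(Y)+1$.

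If $\lambda=0$, then by~\eqref{setup} the sum $\sum a_k$ is even and $Y$ has no invariants under $\rho$. By the Clebsch--Gordan rule, some $a_k$ exceeds the sum of the others by at least two. This has two consequences: $p(Y)\leq j(Y)/2$, and $\dim(Y\cap\fz_{2,0})\leq1$.

Let $x_{j,\lambda,i}$ be the sum of the $x_{Y,i}$ over all summands $Y\subseteq\fg_\lambda$ with $j(Y)=j$ and $p(Y)\geq i$. This does not use the index $(2,0,2)$. We take $x_{2,0,2}$ to be a general linear combination of the $e_k$.

Let $\psi=\sum\psi_Y\in\fz_{2,0}$ commute with all these elements. If $Y\subseteq\fl$ and $|\supp Y|\geq2$, then $\sum a_k\geq4$. So a nonzero vector of $Y\cap\fz_{2,0}$ is not killed by all the $e_k$, and hence not by $x_{2,0,2}$. It follows that $\psi_Y=0$. By Lemma~\ref{frame}, the remaining summands which meet $\fz_{2,0}$ are the $\fs_k$. Thus $\psi=\sum t_ke_k$.

Now $\ad\psi$ preserves every summand $Y$, so $t_k$ is constant on $\supp Y$ for $Y\subseteq\fg_\lambda$ and $\lambda\in X\cup\{0\}$. By duality this holds for all summands of $\fg$. Suppose that the $t_k$ are not all equal. Then $\fs=\fs'\oplus\fs''$, where both terms are nonzero and $\fs''$ centralizes $[\fs',\fg]$. The subalgebra generated by $[\fs',\fg]$ is an ideal, because $\fg=\fg^{\fs'}\oplus[\fs',\fg]$. It is therefore all of $\fg$, and $\fs''$ is central, which is absurd.
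\end{proof}

\section{Bundles of rank two}\label{ranktwo}

Fix a square root $\kappa$ of $K$. If $V$ has rank two and trivial determinant, the square of a section of $V\kappa$ is a nilpotent Higgs field on $V$ (compare~\cite{Hi,PP}). We need such a $V$ whose higher symmetric powers are as general as possible.

For a $T$-bundle $M$ let $M_\lambda$ be the line bundle associated with a weight $\lambda$. Put
\[
P_{m,\lambda}=S^{m-1}V\otimes\kappa M_\lambda\quad(m\geq1),\qquad P_{0,\lambda}=0 .
\]
Below, $\lambda$ is always a weight of $\fg$, we have $m\leq\dim\fg+1$, and $m$ is even if $\lambda=0$.

\begin{proposition}\label{bundle}
There are $V$ and $M$ such that $H^0(P_{2,0})=H^0(V\kappa)$ is spanned by a nowhere vanishing section $s$, and all the other $P_{m,\lambda}$ are acyclic.
\end{proposition}

\begin{proof}
Let $L$ be a general point of the irreducible symmetric divisor $\Theta=\{L\in\Pic^0C\mid h^0(L\kappa)>0\}$. Then $H^0(L\kappa)=\bbC a$ and $H^0(L^{-1}\kappa)=\bbC b$. The Gauss map of $\Theta$, which sends $L$ to the divisor of $ab$, is generically finite and dominates $|K|$. Hence $ab$ has simple zeros, and $a$ and $b$ have no common zero.

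We claim that $L^j\kappa$ is acyclic for $2\leq|j|\leq\dim\fg$. Otherwise multiplication by such a $j$ would map $\Theta$ onto itself. Intersecting with $\Theta^{g-1}$ shows that this self-map would have degree $j^{2g-2}>1$. But it leaves the Gauss map invariant, so its degree is one.

Choose $M$ general of degree zero, so that $L^j\kappa M_\lambda$ is acyclic for $\lambda\neq0$ and $|j|\leq\dim\fg$. Then the $P_{m,\lambda}$ with $\lambda\neq0$ are acyclic for all small deformations $V$ of $L\oplus L^{-1}$. Consider the deformations given by
\[
u=\begin{pmatrix}t_1\alpha&t_2\beta\\t_3\gamma&-t_1\alpha\end{pmatrix},
\qquad\int_C\alpha ab=\int_C\beta b^2=\int_C\gamma a^2=1,
\]
where $\alpha$, $\beta$, $\gamma$ are $(0,1)$-forms with values in $\calO$, $L^2$, $L^{-2}$.

At $t=0$, the cohomology of $P_{2i,0}$ comes from the two summands $L\kappa$ and $L^{-1}\kappa$. Use the basis $(a,b)$ of $H^0$ and the basis of $H^1$ dual to $(b,a)$. The map of~\eqref{perturb} is then
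\[
\Phi^{(i)}(t)=\begin{pmatrix}t_1&it_2\\it_3&-t_1\end{pmatrix}+O(|t|^2)
\qquad(i=1,2,\ldots).
\]
Its determinant has leading term $-(t_1^2+i^2t_2t_3)$.

The surface $\det\Phi^{(1)}=0$ has an ordinary double point, so it contains a curve through the origin with tangent vector $(1,1,-1)$. At the nonzero points of this curve near the origin, $\Phi^{(1)}$ has rank one and $\Phi^{(i)}$ is invertible for $i\geq2$. Suitably normalized, the section of $V\kappa$ tends uniformly to $(a,-b)$. Hence it vanishes nowhere.
\end{proof}

\subsection{}\label{flag}
The section $s$ reduces the structure group of $V$ to a Borel subgroup of $\SL_2$. So $P_{m,\lambda}$ has a full flag of subbundles. For $m\geq2$ let $A_{m,\lambda}$ be its member of rank one, which is generated by $s^{m-1}$, and let $B_{m,\lambda}$ be its member of corank one. Then
\[
A_{m,\lambda}\simeq\kappa^{2-m}M_\lambda,\qquad
B_{m,\lambda}/A_{m,\lambda}\simeq P_{m-2,\lambda}.
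\]
For the second isomorphism, remove the highest and the lowest weight from $S^{m-1}$. What remains is a uniserial module over the Borel subgroup with the weights of $S^{m-3}$, and rescaling the weight vectors identifies it with $S^{m-3}$.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{}
Take $V$, $M$ and $s$ from Proposition~\ref{bundle}. Let $E$ be the $G$-bundle induced from $(V,M)$ by $\SL_2\times T\to G$, so that
\[
\ad E=\bigoplus S^mV\otimes M_\lambda\otimes\fz_{m,\lambda}.
\]
Every $\psi\in\fz_{2,0}$ gives a Higgs field $s^2\otimes\psi$, which we also denote by $\psi$. Let $\varphi$ be the one given by $e$. It lies in $\bbO$ everywhere, because $s$ has no zeros.

On $S^mV$ the kernel of $\ad\varphi$ is generated by $s^m$, and its image consists of the multiples of $s$. In the notation of~\eqref{normal} we get
\[
\fz_\varphi=\bigoplus_{j,\lambda}\kappa^{-j}M_\lambda\otimes\fz_{j,\lambda},\qquad
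\calN=\bigoplus_{m,\lambda}P_{m,\lambda}\otimes\fz_{m,\lambda},\qquad
H^0(\calN)=\fz_{2,0}.
\]
By~\eqref{setup}, $\omega$ is the sum of the forms $\omega_{m,\lambda}\otimes\langle-,-\rangle$. Here $\omega_{m,\lambda}$ is the perfect pairing of $P_{m,\lambda}$ with $P_{m,-\lambda}$ obtained from the invariant form on $S^m$. It is compatible with the Borel reduction, so the annihilator of $A_{m,-\lambda}$ is $B_{m,\lambda}$.

We shall deform $E$, keeping $\varphi$ holomorphic, so that only the multiples of $\varphi$ survive in $H^0(\calN)$.

\subsection{}\label{rank}
For $(0,1)$-forms with values in the sum of the acyclic summands of $\calN$, put
\[
\beta(\xi,\xi')=\int_C\omega(\db^{-1}\xi,\xi').
\]
Since $\omega$ is skew-symmetric, Stokes' theorem shows that $\beta$ is symmetric. For $m\geq2$ and $(m,\lambda)\neq(2,0)$, the same formula with $\omega_{m,\lambda}$ defines a pairing
\[
\beta_{m,\lambda}:\Omega^{0,1}(A_{m,\lambda})\times\Omega^{0,1}(A_{m,-\lambda})\to\bbC,
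\]
where $\db^{-1}$ is taken in $P_{m,\lambda}$. It is symmetric if $\lambda=0$. We claim that its rank is at least $n(m-2,\lambda)$.

Let $\eta$ be in its left kernel. Then $a=\db^{-1}\eta$ annihilates $A_{m,-\lambda}$ at every point, so $a$ is a smooth section of $B_{m,\lambda}$. It is holomorphic modulo $A_{m,\lambda}$. By~\eqref{flag}, the class of $\eta$ in $H^1(A_{m,\lambda})$ therefore lies in the image of $H^0(P_{m-2,\lambda})$ under the connecting map. Hence the left kernel has codimension at least
\[
h^1(A_{m,\lambda})-h^0(P_{m-2,\lambda})\geq(m-1)(g-1)-h^0(P_{m-2,\lambda}).
\]
The last term is $1$ for $(m,\lambda)=(4,0)$ and $0$ otherwise. This proves the claim.

\subsection{}
Let $\iota=(j,\lambda,i)$ run through the indices of Proposition~\ref{elements} with $\fz_{j,\lambda}\neq0$. By~\eqref{rank} we can choose forms $\eta_\iota$ with values in $\kappa^{-j}M_\lambda=A_{j+2,\lambda}$ as follows. For $\lambda=0$ and fixed $j$, they are orthonormal for $\beta_{j+2,0}$. For $\lambda\in X$ and fixed $j$, they have a dual family $\eta'_\iota\in\Omega^{0,1}(A_{j+2,-\lambda})$ with respect to $\beta_{j+2,\lambda}$. Put
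\[
u=\sum_{\lambda=0}\eta_\iota\otimes x_\iota
+\sum_{\lambda\in X}\bigl(\eta_\iota\otimes x_\iota+\eta'_\iota\otimes\sigma x_\iota\bigr)
\in\Omega^{0,1}(\fz_\varphi).
\]
The operator $\db+tu$ defines a holomorphic $G$-bundle $E_t$. Since $[u,\varphi]=0$, the field $\varphi$ is holomorphic on $E_t$. The bundle attached to $(E_t,\varphi)$ in~\eqref{normal} is $\calN_{tu}$.

Let $\psi\in\fz_{2,0}$. Then $[x_\iota,\psi]\in\fz_{j+2,\lambda}$, and
\[
[\eta_\iota\otimes x_\iota,\psi]=\eta_\iota\otimes[x_\iota,\psi]
\in\Omega^{0,1}(A_{j+2,\lambda})\otimes\fz_{j+2,\lambda}.
\]
The terms with $\eta'_\iota$ behave in the same way. There is no index with $(j,\lambda)=(0,0)$, so $[u,\psi]$ takes values in the acyclic summands of $\calN$.

Apply~\eqref{perturb} with a metric for which the summands are orthogonal, and regard $\Phi_{tu}$ as a bilinear form on $H^0(\calN)$ by Serre duality. The linear term vanishes. Since $u$ preserves $\omega$, we obtain
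\[
\Phi_{tu}=t^2Q+O(t^3),\qquad Q(\psi,\psi')=\beta([u,\psi],[u,\psi']).
\]
If $\sigma\psi=\psi$, then $[\sigma x_\iota,\psi]=\sigma[x_\iota,\psi]$. Our choice of forms and the symmetry of $\beta$ now give
\[
Q(\psi,\psi)=\sum_{\lambda=0}\|[x_\iota,\psi]\|^2+2\sum_{\lambda\in X}\|[x_\iota,\psi]\|^2 .
\]
So $Q$ is the complexification of a real positive semidefinite form. By Proposition~\ref{elements}, its kernel is $\bbC e$.

For small $t\neq0$ the rank of $\Phi_{tu}$ is at least that of $Q$. Hence $H^0(\calN_{tu})=\bbC\varphi$, and Lemma~\ref{criterion} completes the proof. \qed

\section{Proof of Theorem~\ref{square}}

\subsection{}
For $(V,\varphi)$ in the stratum defining $Z(r,a)$, put $I=\varphi(V)K^{-1}$, $N=\ker\varphi$ and $R=N/I$. Giving such a pair amounts to giving an injection of vector bundles $\jmath:I\to N$ and an extension $0\to N\to V\to IK\to0$. The sheaf $R$ has rank $n-2r$ and degree $d-2a-2r(g-1)$, so
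\[
\chi(I,R)=\nu,\qquad\chi(I,N)=\nu-r^2(g-1).
\]
Such data exist unless $R$ is required to be a torsion sheaf of negative length. This proves the assertion about emptiness.

By~\eqref{hirsch}, the stack $\calI$ of injections $\jmath$ is irreducible of dimension
\[
\dim\calI=-\chi(I,I)-\chi(N,N)+\chi(I,N).
\]
At a general point of the stratum, $(I,R)$ is a general pair. In particular $I$ is very stable, and it is saturated in $V$ if $n>2r$. In that case passing to $V^*$ changes the sign of $\nu$. We may thus assume that $\nu\geq0$.

Then $\Ext^1(I,R)=0$, by~\eqref{hirsch} or because $R$ is torsion. So the map $\jmath\mapsto N$ is smooth at a general point. Consequently $N$ is also a general bundle, and is very stable.

\subsection{}
Let $(V,\varphi)$ be general, and let $U$ be the conormal space of $Z(r,a)$ at $V$. We show that $U=\Hom(I,N)$, where a map $I\to N$ is regarded as the Higgs field $V\to IK\to NK\subseteq VK$. The injective maps give points of the stratum, so $\Hom(I,N)\subseteq U$.

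Conversely, let $\psi\in U$. By~\eqref{conormal}, every $\varphi+t\psi$ has square zero and rank at most $r$. Therefore $\psi^2=\varphi\psi+\psi\varphi=0$ and $\psi(N)\subseteq\bar IK$, where $\bar I$ is the saturation of $I$. Now $\bar I$ is either $I$ or $N$, so it is very stable. Hence $\psi$ vanishes on $\bar I$, and $\psi\varphi=0=\varphi\psi$.

If $n=2r$, then $\bar I=N$. If $n>2r$, the restriction of $\psi$ to $N$ comes from $\Hom(R,IK)=\Ext^1(I,R)^*=0$. In both cases $\psi(N)=0$ and $\psi(V)\subseteq NK$, as required.

\subsection{}
It remains to show that $\dim\Hom(I,N)=1$ whenever $\Ext^1(I,N)\neq0$ at a general point of $\calI$. This is essentially known (see~\cite{RT,PN}). We give a proof which covers all the degrees needed here.

Let $Y$ be the closure of the image of $\calI$ in the stack of pairs $(I,N)$. By the formula for $\dim\calI$, its codimension is the dimension of $H=\Hom(N,IK)=\Ext^1(I,N)^*$. At a general point of $Y$, every $p\in\Hom(I,N)$ extends to every first-order deformation inside $Y$. By Serre duality, the covectors $(bp,-pb)$ with $b\in H$ are therefore conormal to $Y$. Those with $p=\jmath$ already fill the conormal space, since $b\mapsto\jmath b$ is injective. So there are endomorphisms $\theta_p$ of $H$, linear in $p$, with
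\[
bp=\theta_p(b)\jmath,\qquad pb=\jmath\,\theta_p(b),\qquad\theta_\jmath=\mathrm{id}.
\]

Suppose that $H\neq0$ and $\dim\Hom(I,N)\geq2$. Then the triples $(I,N,p)$ with $p\neq0$ and $\det\theta_p=0$ form a family of dimension $\dim\calI-1$. Let $A$, $J$ and $B$ be the kernel, the image and the cokernel of such a $p$. A nonzero $b\in\ker\theta_p$ induces a nonzero map $B\to AK$. Hence $\Ext^1(A,B)\neq0$, and $A$, $J$, $B$ all have positive rank.

Since $I$ and $N$ are very stable, $\Hom(J,AK)=\Hom(B,JK)=0$. So $\chi(A,J)\geq0$ and $\chi(J,B)\geq0$. The slope of $B$ thus exceeds that of $A$ by at least $2g-2$, and $\chi(A,B)\geq1$.

By~\eqref{hirsch}, the stack of all maps whose kernel, image and cokernel have the ranks and degrees of $A$, $J$ and $B$ is irreducible of dimension
\[
-\chi(A,A)-\chi(J,J)-\chi(B,B)-\chi(J,A)-\chi(B,J)=\dim\calI-\chi(A,B).
\]
By Hirschowitz's theorem, $\Ext^1(A,B)=0$ at its general point. Our triples therefore lie in countably many families of dimension at most $\dim\calI-2$, a contradiction. \qed

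\section{Proof of Theorem~\ref{three}}

\subsection{}
Let $(V,\varphi)$ be a general point of the stratum defining $Z_{\delta_1,\delta_2}$, and let $U$ be the conormal space at $V$. The divisors $D_i$ of the maps $\varphi_i$ are general, and in particular disjoint. Put $D=D_1+D_2$.

Since $\varphi_1$ and $\varphi_2$ have no common zero, the kernel filtration has local splittings $V=L_1\oplus L_2\oplus L_3$ in which $\varphi_1$ and $\varphi_2$ are the only nonzero entries of $\varphi$. Two such splittings differ by a matrix
\[
\begin{pmatrix}1&c\varphi_1&*\\0&1&c\varphi_2\\0&0&1\end{pmatrix},
\]
where $c$ is a local section of $K^{-1}$. These sections form a cocycle, with class $\varepsilon\in H^1(K^{-1})=H^0(K^2)^*$. On a curve every such cocycle can be completed by corner entries. So all classes occur, and $\varepsilon$ is general.

\subsection{}
We first show that every $\psi\in U$ is strictly upper triangular. Write $\psi=(\psi_{ij})$ in a local splitting as above. All $\varphi+t\psi$ are nilpotent, so the traces of $\psi$, $\varphi\psi$, $\varphi^2\psi$, $\varphi\psi^2$ and $\psi^2$ vanish. The second and the third give
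\[
\psi_{31}=0,\qquad\varphi_1\psi_{21}=-\varphi_2\psi_{32}=:q .
\]
Here $q=\varphi_1\varphi_2q_0$ is a global quadratic differential, with $q_0\in H^0(K^2(-D))$. If $q=0$, then $\psi$ is upper triangular and nilpotent, and we are done.

Suppose that $q\neq0$. Since $\tr\varphi\psi^2=q(\psi_{11}-\psi_{33})$, the diagonal of $\psi$ is $(x,-2x,x)$ for some local section $x$ of $K$. The equation $\tr\psi^2=0$ reads
\[
3x^2+q_0(\varphi_2\psi_{12}-\varphi_1\psi_{23})=0 .
\]
So $x$ vanishes at every zero of $q_0$. A change of splitting adds $cq$ to $x$. Hence the cocycle $c$ is the coboundary of the meromorphic cochain $x/q$.

Let $q'_0\in H^0(K^2(-D))$ have order at least $\operatorname{ord}q_0-1$ at every point. Then $xq'_0/q_0$ is holomorphic, so $\varepsilon$ annihilates $\varphi_1\varphi_2q'_0$.

Divide the projective space $|K^2(-D)|$ into finitely many smooth locally closed pieces, on each of which the multiplicities of the zeros are constant. Every vector tangent at $q_0$ to the cone over its piece satisfies the above condition on orders. Thus the hyperplane defined by $\varepsilon$ contains the embedded tangent space of this piece at $q_0$. This contradicts Bertini's theorem, because $\varepsilon$ is general.

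\subsection{}
Conversely, a general strictly upper triangular Higgs field lies in our stratum. So $U$ is the space of all such fields, and we compute its dimension.

The entries above the diagonal are $f_1\varphi_1$ and $f_2\varphi_2$, with $f_i\in H^0(\calO(D_i))$. The corner entry is a local section of $L_3^{-1}L_1K\simeq K^{-1}(D)$, and a change of splitting adds $(f_2-f_1)c$ to it. Hence there is an exact sequence
\[
0\to H^0(K^{-1}(D))\to U\to H^0(\calO(D_1))\oplus H^0(\calO(D_2))\to H^1(K^{-1}(D)),
\]
whose last map sends $(f_1,f_2)$ to $(f_2-f_1)\varepsilon$.

We have $h^0(\calO(D_i))=h_i$, so the functions $f_2-f_1$ form a space $F$ of dimension $h_1+h_2-1$. Put $F'=H^0(K^2(-D))$ and $k=\delta_1+\delta_2-3g+3$. As $D$ is general,
\[
h^0(K^{-1}(D))=\max\{0,k\},\qquad\dim F'=\max\{0,-k\}.
\]

The multiplication $F\times F'\to H^0(K^2)$ has no zero divisors. Its composition with a general $\varepsilon$ therefore has maximal rank, by the usual count for $1$-generic pairings~\cite{Ei}. Indeed, suppose that $0<\dim F\leq\dim F'$. For each point $[f]$ of $\mathbb P(F)$, the classes annihilating $fF'$ have codimension $\dim F'>\dim\mathbb P(F)$. The case $\dim F'\leq\dim F$ is symmetric. We conclude that
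\begin{align*}
\dim U&=\max\{0,k\}+1+\max\{0,\ h_1+h_2-1-\max\{0,-k\}\}\\
&=\max\{1,\ h_1+h_2+k\}.
\end{align*}

This is the codimension formula. The list of components follows from it, Theorem~\ref{square} and~\eqref{strata}. Its members are distinct, since they have distinct conormal varieties. \qed

\end{document}
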